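\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A note on random currents and FK-Ising, without even subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupu and Werner showed that the union of a random current and a suitable independent Bernoulli percolation is the FK-Ising model. We give a short self-contained proof that reduces this to the generating function of one Poisson variable. It does not split the current into odd and even edges, and it does not count even subgraphs. The same lines give the known versions with sources, for the loop $O(1)$ model and for lattice gauge theory.
\end{abstract}

\maketitle

\section{The coupling, one edge at a time}

We begin with the three models that enter the statement. Fix a finite graph with set of sites $X$ and set of edges $E$ (loops and multiple edges are allowed), and weights $\beta_e \ge 0$.

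\medbreak\noindent
{\sc Random currents.}
For a family $n=(n_e)_{e \in E}$ of non-negative integers, let $d_x(n)$ be the sum of the $n_e$ over the edges at $x$, loops being counted twice. Let $\cN$ be the set of those $n$ for which every $d_x(n)$ is even. The random current \cite{GHS,Ai} takes the value $n \in \cN$ with probability proportional to $\prod_e \beta_e^{n_e}/n_e!$. Equivalently, it is a family of independent Poisson variables of means $\beta_e$, conditioned to lie in $\cN$. This event has positive probability, since $0 \in \cN$.

\medbreak\noindent
{\sc FK-Ising percolation.}
Given $v \in \{0,1\}^E$, call $e$ open if $v_e=1$. The clusters of $v$ are the connected components of the graph formed by $X$ and the open edges, and $k(v)$ is their number. The FK-Ising measure \cite{FK} gives $v$ a probability proportional to $2^{k(v)}\pi(v)$, where
$$ \pi(v) := \prod_{e:\, v_e=1} (1-e^{-2\beta_e}) \prod_{e:\, v_e=0} e^{-2\beta_e}. $$

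\medbreak\noindent
{\sc The added percolation.}
We write $\xi=(\xi_e)_{e \in E}$ for a family of independent variables in $\{0,1\}$, where $\xi_e$ vanishes with probability $e^{-\beta_e}$.

\bigbreak

Here is the main result of \cite{LW}.

\medbreak\noindent
{\bf The coupling lemma (Lupu and Werner).}
{\sl Let $N$ be a random current, independent of $\xi$. Put $V_e=0$ if $N_e=\xi_e=0$, and $V_e=1$ otherwise. Then $V=(V_e)$ is distributed according to the FK-Ising measure.}

\medbreak

The idea is to write the conditioning as an average of products over edges, and to use independence in each product.

\medbreak\noindent
{\bf Proof.}
Under $\PP$, let all the $N_e$ and $\xi_e$ be independent, with $N_e$ Poisson of mean $\beta_e$. We need the law of $V$ given $N\in\cN$. For $\sigma\in\{-1,1\}^X$ and an edge $e$ with ends $x$ and $y$, put $\sigma_e:=\sigma_x\sigma_y$. Averaging over one sign at a time,
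\begin{equation}\label{parity}
1_{N\in\cN} = 2^{-|X|}\sum_\sigma \prod_x \sigma_x^{d_x(N)} = 2^{-|X|}\sum_\sigma \prod_e \sigma_e^{N_e}.
\end{equation}
For $s=\pm1$, we have $\EE[s^{N_e}]=e^{\beta_e(s-1)}$, and $V_e=0$ forces $s^{N_e}=1$. Therefore
\begin{equation}\label{edge}
\EE[s^{N_e}1_{V_e=0}] = e^{-2\beta_e}, \qquad
\EE[s^{N_e}1_{V_e=1}] = e^{\beta_e(s-1)}-e^{-2\beta_e} = (1-e^{-2\beta_e})\,1_{s=1}.
\end{equation}
By \eqref{parity}, independence and \eqref{edge}, for every $v \in \{0,1\}^E$,
\begin{equation}\label{sum}
\PP(V=v,\ N\in\cN) = 2^{-|X|}\sum_\sigma \prod_e \EE[\sigma_e^{N_e}1_{V_e=v_e}]
= 2^{-|X|}\,\pi(v)\sum_\sigma \prod_{e:\,v_e=1} 1_{\sigma_e=1}.
\end{equation}
The last sum counts the $\sigma$ that are constant on each cluster of $v$, so it equals $2^{k(v)}$. Dividing by $\PP(N\in\cN)$ gives the lemma.
\qed

\medbreak

The proof also shows where the parameter of $\xi$ comes from. An open edge forces its two ends to carry the same sign exactly when the second expectation in \eqref{edge} vanishes at $s=-1$, that is, when
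\begin{equation}\label{match}
\PP(V_e=0)=\EE[(-1)^{N_e}].
\end{equation}
For a Poisson variable, this reads $e^{-\beta_e}\,\PP(\xi_e=0)=e^{-2\beta_e}$.

\section{Relation to even subgraphs and to other couplings}

Let us compare this with the earlier proofs. The direct argument in \cite{LW} works with the edges that carry an odd current, which form an even subgraph. So do the later treatments \cite{ADTW,K,HJK,FV}. The shortest that we know is the one in \cite[Section 2]{HJK} (see also the appendix of \cite{K}). Written out from the definitions, it has the following steps.
\begin{enumerate}
\item[(a)] The odd edges follow the loop $O(1)$ model, which gives an even subgraph the weight $\prod \tanh\beta_e$. Given these edges, the others are occupied independently with probabilities $1-1/\cosh\beta_e$.
\item[(b)] This percolation and $\xi$ merge into a single one, with probabilities $\tanh\beta_e$.
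\item[(c)] With these probabilities, all even subgraphs of $v$ contribute equally to the event $V=v$.
\item[(d)] If $v$ has $o(v)$ open edges, then it has $2^{o(v)+k(v)-|X|}$ even subgraphs.
\item[(e)] The factor $2^{o(v)}$ is absorbed into the edge weights, which are then converted to the FK ones.
\end{enumerate}
Steps (c) to (e) are the Grimmett--Janson coupling \cite{GJ}. Step (d) is a separate combinatorial fact, obtained in \cite{LW} by induction from a spanning forest. None of these five steps occurs in Section~1. No intermediate model is introduced there, the FK edge weights appear in their final form in \eqref{edge}, and the only count is that of the ways to give a sign to each cluster.

\medbreak

Several relatives of the lemma follow by changing one item in the proof.

\begin{itemize}
\item
{\sl Sources.} Let $A\subset X$. Replace $\cN$ by the set of $n$ such that $d_x(n)$ is odd exactly for $x \in A$, and assume that this set has positive probability. Each term of the sums over $\sigma$ in \eqref{parity} and \eqref{sum} is then multiplied by $\prod_{x\in A}\sigma_x$. The last sum in \eqref{sum} becomes
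$$ \prod_{C}\big(1+(-1)^{|A\cap C|}\big), $$
where $C$ runs over the clusters of $v$. Hence $V$ follows the FK-Ising measure conditioned on every cluster containing an even number of sites of $A$. This is the extension given in \cite[Theorem 3.2]{ADTW}.

\item
{\sl The loop $O(1)$ model.} Formula \eqref{edge} holds for any law of $(N_e,\xi_e)$ for which both sides of \eqref{match} equal $e^{-2\beta_e}$. Put $t_e=\tanh\beta_e$, let $N_e \in \{0,1\}$ equal $1$ with probability $t_e/(1+t_e)$, and let $\xi_e$ independently equal $1$ with probability $t_e$. Both sides of \eqref{match} are then $(1-t_e)/(1+t_e)=e^{-2\beta_e}$. Given $N\in\cN$, the family $N$ is the loop $O(1)$ model. So its union with $\xi$ is FK-Ising, as in \cite{GJ}.

\item
{\sl Interactions between more than two sites.} Let each $e$ be an arbitrary subset of $X$, and put $\sigma_e=\prod_{x\in e}\sigma_x$ and $d_x(n)=\sum_{e\ni x}n_e$. Formulas \eqref{parity}, \eqref{edge} and \eqref{sum} are unchanged. The law of $V$ is thus proportional to $\pi(v)$ times the number of $\sigma$ with $\sigma_e=1$ for all open $e$. When $X$ consists of the edges of a box and $E$ of its plaquettes, this is the coupling of \cite{FV} between the sourceless current of Ising lattice gauge theory and the plaquette random cluster model.
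\end{itemize}

\medbreak

We end with the origin of the ingredients, which are classical. Identity \eqref{parity} underlies the current expansion of Griffiths, Hurst and Sherman \cite{GHS}, and it is used in \cite{LW} to compare partition functions. The right-hand sides in \eqref{edge} are the edge weights of the Edwards--Sokal measure \cite{ES}, and the final count is that of Fortuin and Kasteleyn \cite{FK}. It is remarked in \cite[Section 2]{ADTW} that the couplings reflect the different expansions of $\exp(\beta_e\sigma_e)$.

There are also less direct ways to the lemma. One uses loop-soups and the Gaussian free field \cite{LW,LST}. Another is to express, for both models, the probability that a given set of edges is closed as an Ising expectation, and to conclude by inclusion-exclusion; see \cite{ADS,H} for formulas of this kind. That argument is the closest in spirit to the present one, but it needs the current expansion, the Edwards--Sokal coupling and an inversion as separate steps.

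What this note adds is the use of \eqref{parity} with the whole configuration $V$ held fixed, so that the lemma becomes the one-edge identity \eqref{edge}. We have not found this proof in the literature, although an argument of this length may well have been noticed by others.

\end{document}
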